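\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remas}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}

\title[Axisymmetric stratified Navier-Stokes system]{A short proof of the inviscid limit for the axisymmetric stratified Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sulaiman. For axisymmetric data without swirl in $H^s\times H^{s-2}$, $s>\frac52$, the three-dimensional stratified Navier-Stokes system is globally well-posed, uniformly in the viscosity, and its solutions converge in that space to the solution of the stratified Euler system. The proof rests on a pointwise inequality which allows the convection of the density to be treated as a source term in the heat equation. The integrability and moment assumptions previously imposed on the density are not needed.
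\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the stratified Navier-Stokes system in $\RR_+\times\RR^3$,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\nu\Delta v+\nabla p=\rho\,e_z,\\
\partial_t\rho+v\cdot\nabla\rho-\Delta\rho=0,\\
\dv v=0,\qquad (v,\rho)_{|t=0}=(v^0,\rho^0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the density $\rho$ and the pressure $p$, which is eliminated as usual by the Leray projector. We write $e_z=(0,0,1)$ and allow any viscosity $\nu\ge0$. The case $\nu=0$ is the stratified Euler system.

When $\rho=0$, global regularity has been known since Ukhovskii and Yudovich \cite{UY} and Ladyzhenskaya \cite{La} for flows with the following symmetry.

\begin{defi}
Let $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and let $(e_r,e_\theta,e_z)$ be the cylindrical frame. A pair $(v,\rho)$ is \emph{axisymmetric} (without swirl) if
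$$v=v^r(r,z)e_r+v^z(r,z)e_z,\qquad \rho=\rho(r,z).$$
Equivalently, $v(Qx)=Qv(x)$ and $\rho(Qx)=\rho(x)$ for every orthogonal matrix $Q$ fixing $e_z$.
\end{defi}

For an axisymmetric solution of \eqref{NS}, the vorticity $\omega=\curl v=\omega_\theta e_\theta$ and the quotient $\zeta=\omega_\theta/r$ satisfy
\begin{align}
\partial_t\omega+v\cdot\nabla\omega-\nu\Delta\omega&=\frac{v^r}{r}\,\omega-\partial_r\rho\,e_\theta,\label{om}\\
\partial_t\zeta+v\cdot\nabla\zeta-\nu\Big(\Delta+\frac2r\partial_r\Big)\zeta&=-\frac{\partial_r\rho}{r}.\label{ze}
\end{align}
If $\rho=0$, the Lebesgue norms of $\zeta$ do not increase, and this gives global solutions in $H^s$ for all $s>\frac52$, see \cite{SY}. The inviscid limit in $H^s$ for $\rho=0$ is treated in \cite{Ma}. In general, the right-hand side of \eqref{ze} costs two derivatives of $\rho$. These must be recovered from an equation whose drift is a priori bounded only in $L^2$.

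Hmidi and Rousset proved global well-posedness for fixed $\nu>0$ in \cite{HR1}, and for $\nu=0$ in \cite{HR2}. In the latter paper $v^0\in H^s$, and $\rho^0$ belongs to
$$\chi^s_m=\{f\in H^{s-2}\cap L^m:\ r^2f\in L^2\},\qquad s>\tfrac52,\quad m>6.$$
For the same data, Sulaiman \cite{Su} obtained bounds independent of $\nu$ and the inviscid limit in $H^s\times H^{s-2}$. Both \cite{HR2} and \cite{Su} rely on a long paradifferential estimate of a commutator in terms of $\zeta$. That estimate involves the $B^0_{\infty,1}$ norms of $x_1\rho$ and $x_2\rho$, which are then controlled through moment bounds, a Nash-De Giorgi iteration and a logarithmic inequality.

There is also an energy method for smoother data; see Xing \cite{Xi}, who builds on earlier work of Li (see also \cite{LP}). Specialized to \eqref{NS}, it gives global regularity and the inviscid limit in $L^2$ for data in $H^k\times H^k$, $k\ge3$, with $r\rho^0\in L^2$. It estimates in turn the pair $(\zeta,\partial_r\rho/r)$, then $r\rho$, $\nabla\rho$, $\nabla v$ and $\nabla^2\rho$, before reaching $\nm{\omega}_{L^\infty}$.

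Our purpose is to replace these arguments by a single estimate. We prove the following.

\begin{Theo}\label{main}
Let $s>\frac52$, and let $(v^0,\rho^0)\in H^s\times H^{s-2}$ be axisymmetric with $\dv v^0=0$.
\begin{enumerate}
\item For every $\nu\ge0$, the system \eqref{NS} has a unique global solution
$$v_\nu\in\mathcal C(\RR_+;H^s),\qquad \rho_\nu\in\mathcal C(\RR_+;H^{s-2})\cap L^1_{\rm loc}(\RR_+;W^{1,\infty}).$$
On each interval $[0,T]$, the corresponding norms are bounded independently of $\nu$.
\item If $(v,\rho)$ denotes the solution with $\nu=0$, then for every $T>0$
$$\lim_{\nu\to0}\nm{(v_\nu-v,\rho_\nu-\rho)}_{L^\infty_T(H^s\times H^{s-2})}=0.$$
\item If moreover $\rho^0\in\chi^s_m$ with $2\le m<\infty$, then $\rho_\nu\in\mathcal C(\RR_+;\chi^s_m)$, again with bounds on $[0,T]$ independent of $\nu$.
\end{enumerate}
\end{Theo}

\begin{remas}
(1) For $\rho^0\in\chi^s_m$ and $m>6$, this is the main theorem of \cite{Su}. The exponent $m$ has to be finite, since continuity in $L^\infty$ at $t=0$ would force $\rho^0$ to be continuous. The rate $\nu t$ in $L^2$ found in \cite{Su} is recovered in \eqref{stab}.

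(2) The first two assertions require neither $\rho^0\in L^m$ nor $r^2\rho^0\in L^2$. This confirms the expectation, expressed in \cite{HR2}, that the moment condition is technical.
\end{remas}

Let us describe the proof. With $M$ the Hardy-Littlewood maximal operator, we show that every smooth axisymmetric pair with $\dv v=0$ satisfies, at every point,
\begin{align}
|v|^2&\lesssim \nm{v}_{L^2}^2+(1+r)^{\frac12}\,\nm{v}_{L^2}\,M\zeta,\label{pv}\\
|\nabla\rho|^2&\lesssim (1+r)^{-\frac12}\big(\nm{\rho}_{L^\infty}+\nm{\nabla\rho}_{L^2}\big)\,M(\Delta\rho).\label{pr}
\end{align}
The weights cancel in the product, which is why no moment of $\rho$ is needed. The resulting bound for $v\cdot\nabla\rho$ has degree $\frac12$ in $\zeta$ and degree $\frac12$ in $\nabla^2\rho$, and its coefficients are controlled by the energy estimates and the maximum principle. Maximal regularity for the ordinary heat equation and one linear Gronwall argument then bound $\zeta$ in $L^\infty_TL^q$ and $\nabla^2\rho$ in $L^2_TL^q$ at the same time. For $q>3$ this controls the vorticity in $L^\infty$.

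The proof of \eqref{pv} and \eqref{pr} uses Hedberg's device of optimizing a radius \cite{He}; unweighted inequalities of the type \eqref{pr} are in \cite{MS}. A local Biot-Savart estimate is combined with rotations of a ball about the axis in \cite{LNZ}, and the kinetic energy is used together with $\zeta$ to bound the velocity in \cite{LJ}. For the inviscid limit we keep the principle of \cite{Su}, namely convergence in $L^2$ together with uniform smallness of the high frequencies. We implement it with explicit weights, in the manner of frequency envelopes \cite{Ta} and of Bona and Smith \cite{BS}, so that it also gives existence and continuity in time.

Section \ref{S2} collects the classical tools. Section \ref{S3} contains the estimate of the convection term, and Theorem \ref{main} is proved in Section \ref{S4}.

\section{Tools and functional spaces}\label{S2}

\subsection{Notation}
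We fix $s>\frac52$ and write $u=(v,\rho)$, $X=H^s\times H^{s-2}$ and $H^\infty=\bigcap_kH^k$. We also fix $\bar q\in(3,6]$ such that $H^{s-2}\hookrightarrow L^{\bar q}$. Constants denoted by $C$, or implied by $\lesssim$, depend only on $s$ and on the Lebesgue exponents. No constant in this paper depends on $\nu$.

\subsection{Dyadic decomposition}
Let $0\le\chi\le1$ be smooth and radial, with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. We use the Sobolev and Bernstein inequalities freely, see \cite{BCD}. For an integer $N\ge0$, set
$$a_j=\nm{\Delta_jv}_{L^2}+4^{-j}\nm{\Delta_j\rho}_{L^2},\qquad \mu_j=2^{js}\min\{1,2^{j-N}\},\qquad |u|_N=\nm{(\mu_ja_j)_{j\ge0}}_{\ell^2}.$$
Then $|\cdot|_0$ is equivalent to the norm of $X$. Splitting the sum at $j=N$, and using dominated convergence, we have for all $u\in X$
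\begin{equation}\label{split}
\nm{u}_X\lesssim 2^{Ns}\nm{u}_{L^2}+|u|_N,\qquad \lim_{N\to\infty}|u|_N=0.
\end{equation}
We also recall the inequality of Beale, Kato and Majda \cite{BKM} for divergence-free fields:
\begin{equation}\label{log}
\nm{\nabla v}_{L^\infty}\lesssim 1+\nm{v}_{L^2}+\nm{\omega}_{L^\infty}\log(e+\nm{v}_{H^s}).
\end{equation}
It follows by bounding $\nm{\nabla\Delta_jv}_{L^\infty}$ by $C\nm{v}_{L^2}$ for $j=0$, and by $C\min\{\nm{\omega}_{L^\infty},2^{j(\frac52-s)}\nm{v}_{H^s}\}$ for $j\ge1$.

\subsection{Maximal function and heat equation}
Let $Mg(x)$ be the supremum of the means of $|g|$ over balls centered at $x$. The Hardy-Littlewood theorem \cite[Chapter I]{St} states that $M$ is bounded on $L^q$ for $q>1$. Summing over dyadic annuli gives
\begin{equation}\label{hed}
\int_{B(x,\ell)}\frac{|g(y)|}{|x-y|^2}\,dy\lesssim \ell\,Mg(x).
\end{equation}

If $\partial_tf-\Delta f=g$ and $2\le q\le6$, then
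\begin{equation}\label{mr}
\int_0^t\nm{\nabla^2f}_{L^q}^2\,d\tau\lesssim\nm{f(0)}_{H^2}^2+\int_0^t\nm{g}_{L^q}^2\,d\tau.
\end{equation}
For $f(0)=0$, this is the classical maximal $L^2_tL^q$ regularity of the heat equation \cite[Chapter 7]{LR}. For $g=0$, it follows from $H^1\hookrightarrow L^q$ and Plancherel's formula.

\subsection{Smooth axisymmetric solutions}\label{smooth}
We use the classical local theory in the following form. For $\nu\ge0$ and $u^0\in H^\infty$ with $\dv v^0=0$, the system \eqref{NS} has a unique maximal solution $u\in\mathcal C^1([0,T^*);H^\infty)$, and
\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\nm{(\nabla v,\nabla\rho)}_{L^\infty}\,dt=\infty.
\end{equation}
This is given by the energy method of \cite[Chapter 3]{MB}. Indeed, both diffusion terms have the good sign and $\rho e_z$ is linear, so the usual bound $\frac d{dt}\nm{u}_{H^k}\le C_k(1+\nm{\nabla u}_{L^\infty})\nm{u}_{H^k}$ holds for all integers $k\ge3$. We call these solutions \emph{smooth}. By uniqueness, they are axisymmetric when the data are.

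Division by $r$ is harmless for them. If $f=x_1g\in H^\infty$ vanishes on $\{x_1=0\}$, then $g(x)=\int_0^1(\partial_1f)(\sigma x_1,x_2,z)\,d\sigma$. By Minkowski's inequality, $\nm{g}_{H^k}\lesssim\nm{f}_{H^{k+1}}$, and $\nm{g}_{L^q}\le2\nm{\partial_1f}_{L^q}$ for $q\ge2$. The second component of $\omega$ is $x_1\zeta$, and $\partial_1\rho=x_1\,\partial_r\rho/r$. Hence $\zeta$ and $\partial_r\rho/r$ belong to $H^\infty$, and
\begin{equation}\label{hardy}
\nm{\zeta}_{L^q}\lesssim\nm{\nabla\omega}_{L^q},\qquad \nm{\partial_r\rho/r}_{L^q}\lesssim\nm{\nabla^2\rho}_{L^q},\qquad q\ge2.
\end{equation}

The next lemma is well known \cite{SY,AHK}. We include a proof.

\begin{lem}\label{vr}
If $v\in H^\infty$ is axisymmetric and divergence-free, then $\nm{v^r/r}_{L^\infty}\lesssim\nm{\zeta}_{L^2}+\nm{\zeta}_{L^{\bar q}}$.
\end{lem}

\begin{proof}
We may take $x=(r,0,z)$, so that $v^r(x)=v^1(x)$. We have $\Delta v^1=\partial_z(x_1\zeta)$, and $\zeta$ is even in $x_1$. With $a=|x-y|$ and $b=|x-(-y_1,y_2,y_3)|$, this gives
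$$v^r(x)=\frac1{4\pi}\int_{y_1>0}(z-y_3)\,y_1\,(a^{-3}-b^{-3})\,\zeta(y)\,dy.$$
Here $|z-y_3|\le a\le b$, $y_1\le b$ and $b^2-a^2=4ry_1$. Since $a^{-3}-b^{-3}\le\frac32a^{-3}b^{-2}(b^2-a^2)$, we obtain $|v^r/r|\lesssim|\cdot|^{-2}*|\zeta|$. The kernel lies in $L^{\bar q/(\bar q-1)}$ on the unit ball and in $L^2$ outside it, so H\"older's inequality concludes the proof.
\end{proof}

\section{Estimate of the convection term}\label{S3}

The following proposition is the heart of the proof.

\begin{prop}\label{key}
Let $(v,\rho)\in H^\infty$ be axisymmetric with $\dv v=0$, and set $h=\nm{\rho}_{L^\infty}+\nm{\nabla\rho}_{L^2}$. Then \eqref{pv} and \eqref{pr} hold, and for $2\le q<\infty$
$$\nm{v\cdot\nabla\rho}_{L^q}^2\lesssim\nm{v}_{L^2}\Big(\nm{v}_{L^2}\nm{\rho}_{L^q}+h\,\nm{\zeta}_{L^q}\Big)\nm{\nabla^2\rho}_{L^q}.$$
\end{prop}

\begin{proof}
Fix a point $x$ at distance $r$ from the axis, and let $B=B(x,\ell)$. Let $F$ be either $v$ or $\nabla\rho$, and denote by $F_B$ its mean over $B$.

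\smallskip\noindent\emph{The mean.}
Let $n=1+\lfloor r/\ell\rfloor$, so that $n\ge(r+\ell)/(2\ell)$. The $n$ images of $B$ under the rotations about the axis by multiples of $2\pi/n$ are disjoint. Indeed, if $n\ge2$, their centers are at least $2r\sin(\pi/n)\ge4r/n\ge2\ell$ apart. As $|F|$ is invariant under these rotations, $\int_B|F|^2\le\nm{F}_{L^2}^2/n$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{mean}
|F_B|\lesssim\frac{\nm{F}_{L^2}}{\ell\,(r+\ell)^{1/2}}.
\end{equation}

\smallskip\noindent\emph{The deviation from the mean.}
Let $E$ be the radial function which vanishes for $|y|\ge\ell$ and has gradient $\nabla E(y)=\frac{y}{4\pi}(|y|^{-3}-\ell^{-3})_+$. Then $\Delta E=\delta_0-|B|^{-1}\mathbf 1_{B(0,\ell)}$, so $F(x)-F_B=(E*\Delta F)(x)$. We write $\Delta F=\nabla\dv F-\curl\curl F$ and move one derivative onto $E$, to get
\begin{equation}\label{osc}
|F(x)-F_B|\lesssim\int_B\frac{|\dv F(y)|+|\curl F(y)|}{|x-y|^2}\,dy.
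\end{equation}

\smallskip\noindent\emph{Proof of \eqref{pv}.}
We may assume $v\not\equiv0$. On $B$ we have $|\omega|\le(r+\ell)|\zeta|$. Hence \eqref{mean}, \eqref{osc} and \eqref{hed} give
$$|v(x)|\lesssim\alpha(\ell)+\beta(\ell),\qquad \alpha(\ell)=\frac{\nm{v}_{L^2}}{\ell\,(r+\ell)^{1/2}},\qquad\beta(\ell)=\ell\,(r+\ell)\,M\zeta(x).$$
If $\beta(1)\le\alpha(1)$, then $|v(x)|\lesssim\nm{v}_{L^2}$. Otherwise $\alpha(\ell)=\beta(\ell)$ for some $\ell\in(0,1)$, and then
$$|v(x)|^2\lesssim\alpha(\ell)\beta(\ell)\le(1+r)^{\frac12}\nm{v}_{L^2}\,M\zeta(x).$$

\smallskip\noindent\emph{Proof of \eqref{pr}.}
The divergence theorem gives $|(\nabla\rho)_B|\le3\ell^{-1}\nm{\rho}_{L^\infty}$. We use this bound if $r\le1$, and \eqref{mean} if $r>1$. Together with \eqref{osc} and \eqref{hed}, this yields
$$|\nabla\rho(x)|\lesssim\ell^{-1}(1+r)^{-\frac12}\,h+\ell\,M(\Delta\rho)(x).$$
Minimizing over $\ell>0$ gives \eqref{pr}.

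\smallskip\noindent\emph{Conclusion.}
By \eqref{pv} and \eqref{pr},
$$|v\cdot\nabla\rho|^2\lesssim\nm{v}_{L^2}^2|\nabla\rho|^2+\nm{v}_{L^2}\,h\,M\zeta\;M(\Delta\rho).$$
We take the $L^{q/2}$ norm, and apply H\"older's inequality, the maximal theorem and the interpolation inequality $\nm{\nabla\rho}_{L^q}^2\lesssim\nm{\rho}_{L^q}\nm{\nabla^2\rho}_{L^q}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

\subsection{A priori estimates}
Throughout this subsection, $u=(v,\rho)$ is a smooth axisymmetric solution with $\nu\ge0$, and $0\le t<T^*$.

\subsubsection{Energy estimates}
Since $\dv v=0$, the usual energy estimates and the maximum principle give, for $2\le q\le\infty$,
\begin{equation}\label{en}
\nm{\rho(t)}_{L^q}\le\nm{\rho^0}_{L^q},\qquad 2\int_0^t\nm{\nabla\rho}_{L^2}^2\,d\tau\le\nm{\rho^0}_{L^2}^2,\qquad\nm{v(t)}_{L^2}\le\nm{v^0}_{L^2}+t\nm{\rho^0}_{L^2}.
\end{equation}
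Next, we multiply \eqref{ze} by $|\zeta|^{q-2}\zeta$, with $2\le q<\infty$. Both viscous terms have the good sign, because
$$-\int_{\RR^3}\frac1r\,\partial_r|\zeta|^q\,dx=2\pi\int_\RR|\zeta(0,z)|^q\,dz\ge0.$$
In view of \eqref{hardy}, we obtain
\begin{equation}\label{zq}
\nm{\zeta(t)}_{L^q}\lesssim\nm{v^0}_{H^s}+\int_0^t\nm{\nabla^2\rho}_{L^q}\,d\tau,\qquad q\in\{2,\bar q\}.
\end{equation}

\subsubsection{Strong estimates}
We first bound the vorticity in terms of the $H^2$ norm of $\rho^0$. The smoothing effect will then remove the dependence on this norm.

\begin{prop}\label{vort}
For $t\le T$ we have $\nm{\omega(t)}_{L^\infty}\le K$, where $K$ depends only on $s$, $T$ and an upper bound for $\nm{v^0}_{H^s}+\nm{\rho^0}_{H^2}$.
\end{prop}

\begin{proof}
We let $K$ change from line to line. By \eqref{en}, the function $h=\nm{\rho}_{L^\infty}+\nm{\nabla\rho}_{L^2}$ satisfies $\int_0^th^2\,d\tau\le K$. Fix $q\in\{2,\bar q\}$ and set
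$$D(t)=\int_0^t\nm{\nabla^2\rho}_{L^q}^2\,d\tau.$$
We apply \eqref{mr} to $\partial_t\rho-\Delta\rho=-v\cdot\nabla\rho$. Proposition \ref{key}, \eqref{en} and Young's inequality give
$$D(t)\le K+K\int_0^t\big(1+h\nm{\zeta}_{L^q}\big)\nm{\nabla^2\rho}_{L^q}\,d\tau\le\frac12D(t)+K+K\int_0^th^2\nm{\zeta}_{L^q}^2\,d\tau.$$
On the other hand, \eqref{zq} gives $\nm{\zeta(t)}_{L^q}^2\le K(1+D(t))$. Thus $D(t)\le K+K\int_0^th^2D\,d\tau$, and Gronwall's lemma yields
$$D(t)+\nm{\zeta(t)}_{L^q}\le K,\qquad q\in\{2,\bar q\}.$$
Lemma \ref{vr} now gives $\nm{v^r/r}_{L^\infty}\le K$, and the embedding $W^{2,\bar q}\hookrightarrow W^{1,\infty}$ gives $\int_0^t\nm{\nabla\rho}_{L^\infty}d\tau\le K$. By the maximum principle for \eqref{om},
$$\nm{\omega(t)}_{L^\infty}\le\Big(\nm{\omega^0}_{L^\infty}+\int_0^t\nm{\nabla\rho}_{L^\infty}\,d\tau\Big)\exp\int_0^t\nm{v^r/r}_{L^\infty}\,d\tau\le K.\qedhere$$
\end{proof}

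The rest of the proof makes no further use of the symmetry. The next proposition is the usual dyadic energy estimate, written with the weights $\mu_j$.

\begin{prop}\label{sob}
Let $V(t)=\int_0^t\big(1+\nm{\nabla v}_{L^\infty}+\nm{\rho}_{L^3}\big)d\tau$. Then, with $C$ independent of $N\ge0$,
$$|u(t)|_N\le Ce^{CV(t)}|u^0|_N,\qquad\int_0^t\big(\nm{\rho}_{H^2}+\nm{\rho}_{W^{1,\infty}}\big)d\tau\le Ce^{CV(t)}\nm{u^0}_X.$$
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{com}
R_j:=\nm{[\Delta_j,v\cdot\nabla]v}_{L^2}+4^{-j}\nm{[\Delta_j,v\cdot\nabla]\rho}_{L^2}\lesssim V'\sum_{k\ge j-2}2^{k-j}a_k.
\end{equation}
Write $v=b+w$, with $b=S_{j-3}v$ and $w=\sum_{k\ge j-2}\Delta_kv$. Only the blocks $\Delta_kf$ with $|k-j|\le2$ contribute to $[\Delta_j,b\cdot\nabla]f$, and the kernel $\phi_j$ of $\Delta_j$ satisfies $\int|y||\phi_j(y)|\,dy\lesssim2^{-j}$. The mean value theorem therefore gives
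$$\nm{[\Delta_j,b\cdot\nabla]f}_{L^2}\lesssim\nm{\nabla v}_{L^\infty}\sum_{|k-j|\le2}\nm{\Delta_kf}_{L^2},\qquad f\in\{v,\rho\}.$$
For $w$, we bound the two terms of each commutator separately, using $w\cdot\nabla\rho=\dv(w\rho)$:
$$\nm{[\Delta_j,w\cdot\nabla]v}_{L^2}\lesssim\nm{w}_{L^2}\nm{\nabla v}_{L^\infty},\qquad\nm{[\Delta_j,w\cdot\nabla]\rho}_{L^2}\lesssim2^j\nm{w}_{L^6}\nm{\rho}_{L^3}.$$
Since $2^j\nm{w}_{L^2}+\nm{w}_{L^6}\lesssim\sum_{k\ge j-2}2^ka_k$, the claim follows. Now $\mu_j\lesssim2^{(j-k)s}\mu_k$ for $k\ge j-2$, and $s>1$. So \eqref{com} and Young's inequality for sequences give $\nm{(\mu_jR_j)}_{\ell^2}\lesssim V'|u|_N$.

Set $d_j(t)=\int_0^t\nm{\Delta_j\rho}_{L^2}\,d\tau$. We apply $\Delta_j$ to \eqref{NS} and perform $L^2$ estimates. For $j\ge1$ we have $\nm{\nabla\Delta_j\rho}_{L^2}^2\ge4^{j-1}\nm{\Delta_j\rho}_{L^2}^2$, and hence
\begin{align*}
\nm{\Delta_jv(t)}_{L^2}&\le a_j(0)+d_j(t)+\int_0^tR_j\,d\tau,\\
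4^{-j}\nm{\Delta_j\rho(t)}_{L^2}+\tfrac14d_j(t)&\le a_j(0)+\int_0^tR_j\,d\tau.
\end{align*}
For $j=0$ the term $\frac14d_0$ is absent, but $d_0\le\int_0^ta_0\,d\tau$. In all cases,
$$a_j(t)+d_j(t)\lesssim a_j(0)+\int_0^t(a_j+R_j)\,d\tau.$$
We multiply by $\mu_j$ and use Minkowski's inequality:
$$|u(t)|_N+\nm{(\mu_jd_j(t))}_{\ell^2}\lesssim|u^0|_N+\int_0^tV'\,|u|_N\,d\tau.$$
By Gronwall's lemma, the left-hand side is at most $Ce^{CV(t)}|u^0|_N$. This proves the first bound. The second follows from the case $N=0$, because $s>\frac52$ implies
$$\int_0^t\big(\nm{\rho}_{H^2}+\nm{\rho}_{W^{1,\infty}}\big)d\tau\lesssim\sum_j2^{\frac52j}d_j(t)\lesssim\nm{(2^{js}d_j(t))}_{\ell^2}.\qedhere$$
\end{proof}

From now on, $A$ is an upper bound for $\nm{u^0}_X$, and $C_T$ depends only on $s$, $T$ and $A$.

\begin{prop}\label{glob}
We have $T^*=\infty$, and for all $T>0$ and $N\ge0$,
\begin{equation}\label{unif}
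\sup_{t\le T}|u(t)|_N\le C_T|u^0|_N,\qquad\int_0^T\nm{\rho}_{W^{1,\infty}}\,dt\le C_T.
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{sob} and the Sobolev embeddings give $V'\le1+CAe^{CV}$. Hence there is $T_0>0$, depending only on $s$ and $A$, such that $V\le1$ on $[0,T_0]\cap[0,T^*)$. By Proposition \ref{sob} and \eqref{crit}, we have $T^*>T_0$ and
$$\sup_{t\le T_0}\nm{v(t)}_{H^s}+\int_0^{T_0}\nm{\rho}_{H^2}\,dt\lesssim A.$$
Choose $t_0\in[0,T_0]$ with $\nm{\rho(t_0)}_{H^2}\lesssim A/T_0$. On $[0,t_0]$ we have $\nm{\omega}_{L^\infty}\lesssim A$, and from then on we apply Proposition \ref{vort} with initial time $t_0$. Thus $\nm{\omega}_{L^\infty}\le C_T$ on $[0,T]\cap[0,T^*)$.

On this interval, \eqref{log}, \eqref{en} and the bound $\nm{v}_{H^s}\le CAe^{CV}$ give $V'\le C_T(1+V)$. Therefore $V\le C_T$, and we conclude by Proposition \ref{sob} and \eqref{crit}.
\end{proof}

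\subsection{Existence and uniqueness}
Let $u$ and $\tilde u$ be two solutions in the class of Theorem \ref{main}(1), with viscosities $\nu$ and $\tilde\nu$. Their difference $(W,\eta)=u-\tilde u$ solves
\begin{align*}
\partial_tW+v\cdot\nabla W-\nu\Delta W+\nabla(p-\tilde p)&=-W\cdot\nabla\tilde v+\eta e_z+(\nu-\tilde\nu)\Delta\tilde v,\\
\partial_t\eta+v\cdot\nabla\eta-\Delta\eta&=-W\cdot\nabla\tilde\rho.
\end{align*}
We may perform $L^2$ estimates on this system. Indeed, $W\in\mathcal C^1([0,T];L^2)$, and both densities solve a heat equation with source in $L^2_TH^{-1}$, so that $\eta\in L^2_TH^1$ and $\partial_t\eta\in L^2_TH^{-1}$. Gronwall's lemma gives
\begin{equation}\label{stab}
\nm{(u-\tilde u)(t)}_{L^2}\lesssim\Big(\nm{(u-\tilde u)(0)}_{L^2}+|\nu-\tilde\nu|\,t\,\nm{\tilde v}_{L^\infty_tH^2}\Big)\exp\Big(C\int_0^t\big(1+\nm{\nabla\tilde u}_{L^\infty}\big)d\tau\Big).
\end{equation}
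This proves uniqueness.

Now let $u^0\in X$ be as in the theorem, and fix $\nu\ge0$. The data $S_nu^0$ belong to $H^\infty$, are axisymmetric because $\chi$ is radial, and satisfy $|S_nu^0|_N\le|u^0|_N$. Let $u^{(n)}$ be the corresponding global solutions, given by Proposition \ref{glob}. By \eqref{split}, \eqref{unif} and \eqref{stab},
$$\nm{u^{(n)}-u^{(k)}}_{L^\infty_TX}\le C_T\Big(2^{Ns}\nm{(S_n-S_k)u^0}_{L^2}+|u^0|_N\Big).$$
Letting $n,k\to\infty$ and then $N\to\infty$, we see that $(u^{(n)})$ is a Cauchy sequence in $\mathcal C([0,T];X)$ for every $T$. Its limit $u_\nu$ solves \eqref{NS}. It also satisfies \eqref{unif}, the second bound passing to the limit by Fatou's lemma. This proves assertion (1).

We turn to assertion (3). Let $Y$ be the space with norm $\nm{f}_Y=\nm{f}_{L^m}+\nm{(1+r^2)f}_{L^2}$. The weight $\kappa=1+r^2$ satisfies $\kappa(x)\le2\kappa(y)\kappa(x-y)$, so Young's inequality gives
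$$\nm{e^{t\Delta}f}_Y+t^{\frac12}\nm{\nabla e^{t\Delta}f}_Y\le C_T\nm{f}_Y,\qquad0<t\le T.$$
As test functions are dense in $Y$, the heat semigroup is strongly continuous on $Y$. Consider the map
$$f\longmapsto e^{t\Delta}\rho^0-\int_0^t\dv e^{(t-\tau)\Delta}(v_\nu f)(\tau)\,d\tau.$$
Since $\nm{v_\nu}_{L^\infty_TL^\infty}\le C_T$, it has Lipschitz constant at most $C_T\lambda^{-1/2}$ on $\mathcal C([0,T];Y)$, normed by $\sup_te^{-\lambda t}\nm{f(t)}_Y$. The same is true with $L^2$ in place of $Y$. We choose $\lambda$, independently of $\nu$, so that both constants are at most $\frac12$. The unique fixed point in $\mathcal C([0,T];L^2)$ is $\rho_\nu$, and it must coincide with the fixed point in $\mathcal C([0,T];Y)$. Hence $\rho_\nu\in\mathcal C([0,T];Y)$ and $\nm{\rho_\nu}_{L^\infty_TY}\le C_T\nm{\rho^0}_Y$. Since $\chi^s_m=H^{s-2}\cap Y$, assertion (3) follows.

\subsection{Inviscid limit}
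Let $u$ be the solution with $\nu=0$ and data $u^0$. By \eqref{stab} and \eqref{unif}, we have $\nm{(u_\nu-u)(t)}_{L^2}\le C_T\,\nu t$ for $t\le T$. Then \eqref{split} and \eqref{unif} give, for every $N\ge0$,
$$\nm{u_\nu-u}_{L^\infty_TX}\le C_T\big(2^{Ns}\nu+|u^0|_N\big).$$
Letting $\nu\to0$ and then $N\to\infty$ proves assertion (2), and completes the proof of Theorem \ref{main}.\qed

\end{document}
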